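\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=23cm,totalwidth=15cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{conj}{Matzat's Conjecture}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{ex}[theo]{Example}

\newcommand{\de}{\delta}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Ft}{\widetilde{F}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\title{Local differential Galois groups, weak approximation\\ and Matzat's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
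\maketitle

\begin{abstract}
We give a short proof of Matzat's conjecture, a theorem of Feng and Wibmer: a function field of one variable over an algebraically closed field of characteristic zero has a free absolute differential Galois group. We solve differential embedding problems by prescribing local Galois groups at finitely many places, using weak approximation. The proof involves neither patching nor specialization, and it treats all fields of constants and all curves at once.
\end{abstract}

\section{Introduction}

Linear differential equations over a differential field correspond to representations of a single proalgebraic group, the absolute differential Galois group of the field. For function fields of curves, Matzat predicted that this group is free.

\begin{conj}
Suppose that $F$ is a function field of one variable over an algebraically closed field $k$ of characteristic zero and that $\de\neq 0$ is a $k$-derivation of $F$. The absolute differential Galois group of $(F,\de)$ is then a free proalgebraic group on $|F|$ generators.
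\end{conj}

The conjecture was settled by Feng and Wibmer \cite{FW}. Their proof is the only one known to us, and it is the one quoted in the recent paper \cite{BW}. It has three stages.
\begin{itemize}
\item Patching of differential torsors gives the case $F=k(x)$ with $k$ of infinite transcendence degree. Countable and uncountable $k$ need separate arguments \cite{BHHW18,BHHP,BHHW21a,BHHW21b}.
\item A specialization theorem for Picard-Vessiot rings removes the condition on $k$. Its proof occupies most of \cite{FW} and draws on Hrushovski's algorithm, Hilbert sets, Jacobians and N\'eron's specialization theorem.
\item A theorem on subgroups of free proalgebraic groups leads from $k(x)$ to $F$ \cite{Wib23}.
\end{itemize}
The purpose of this article is to replace all three stages by one direct argument. As in the earlier proof, a group theoretic criterion reduces the conjecture to solving embedding problems. Call an embedding problem \emph{admissible} if its kernel is an algebraic group and its given Picard-Vessiot extension comes from fewer than $|F|$ equations.

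\begin{thmA}[Theorem \ref{theo:EP}]
For $(F,\de)$ as in the conjecture, all admissible differential embedding problems over $F$ can be solved.
\end{thmA}

Problems of finite type are admissible, so this includes \cite[Theorem A]{FW}. Our main tool says that a connected Galois group can be forced by finitely many open local conditions. Let $L$ be a differential field with constants $k$ and let $C\in L^{n\times n}$. Suppose that $\iota\colon L\to k((t))$ is a $k$-embedding with $\iota\circ\de=h\,t\frac{d}{dt}\circ\iota$ for some $h\in k((t))^\times$. It turns $\de(y)=Cy$ into $t\frac{dy}{dt}=h^{-1}\iota(C)y$, and we call $h^{-1}\iota(C)$ an \emph{expansion} of $C$.

\begin{thmB}[Theorem \ref{theo:local}]
For a connected closed subgroup $N$ of $\GL_n$ with Lie algebra $\n$, there are nonempty $t$-adically open subsets $\cO_0,\dots,\cO_r$ of $\n\otimes_k k((t))$ with the following property. If $L$ is any differential field with constants $k$ and $C\in\n\otimes_k L$ has an expansion in each $\cO_i$, then the Galois group of $\de(y)=Cy$ over $L$ is $N$.
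\end{thmB}

We apply this with $N$ the identity component of the kernel and $L$ a Picard-Vessiot extension of $F$ containing the given one. The equations defining $L$ are all nonsingular at infinitely many places of $F$, and $L$ embeds into the completion at each such place. The matrices $C$ that give rise to an equation over $F$ make up an $F$-form of $\n\otimes_kL$, so weak approximation on $F$ provides one with the required expansions. No constant has to be generic, and therefore $k=\overline{\mathbb Q}$ is no harder than $k=\mathbb C$.

The closest precedent for this method is the work of Cook, Mitschi and Singer \cite{CMS} on the constructive inverse problem. They use the equivariant equations of \cite{MS,Hart} over a finite Galois extension of $k(x)$ and prescribe their expansions at several points. Their local groups include regular unipotent subgroups and maximal tori extended by Weyl group elements, and we take these ideas from them. They need irreducibility in a minuscule representation, which confines them to semisimple groups of types $A$, $C$, $D$, $E_6$ and $E_7$. We use a Coxeter element to exclude parabolic subgroups instead. The pairing of a Coxeter element with a regular unipotent element occurs in the work of Frenkel and Gross \cite[Section 13]{FG}; see also Kamgarpour and Sage \cite{KS}. What we add is a criterion valid for every connected group, together with the observation that it applies over transcendental, and even infinitely generated, Picard-Vessiot extensions.

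Besides standard Picard-Vessiot theory and the structure theory of linear algebraic groups, we quote three results. They are the freeness criterion just mentioned, Springer's theorem on lifting torsors, and the classical freeness of the ordinary absolute Galois group of $F$. The last of these is a consequence of Riemann's existence theorem and is used only for finite kernels. (The patching proof recovers it, whereas we assume it.) The specialization theorem of \cite{FW}, which has other applications, is neither used nor reproved here.

The article is organized as follows. Section \ref{sec:background} states the quoted results. Theorem B is proved in Section \ref{sec:local}, and Theorem A and the conjecture are proved in Section \ref{sec:EP}.

\medskip

\noindent{\bf Notation and conventions:} The field $k$ is always algebraically closed of characteristic zero, and every differential field has $k$ as its field of constants. Algebraic groups are linear and defined over $k$, and proalgebraic groups are affine group schemes over $k$. We write $g\in G$ for $g\in G(k)$ and $G^\circ$ for the identity component. Lie algebras are denoted by the corresponding Gothic letters, and $\n(L)=\n\otimes_kL$. The \emph{gauge action} is
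$$g[A]=gAg^{-1}+\de(g)g^{-1}.$$
Thus $\de(Y)=AY$ implies $\de(gY)=g[A]\,gY$. For a closed subgroup $N\leq\GL_n$ this is an action of $N(L)$ on $\n(L)$, and it is compatible with morphisms of algebraic groups.

\section{Background from Galois theory}\label{sec:background}

This section fixes terminology and lists the results on which the proof depends.

\subsection{Picard-Vessiot extensions}

Every family of linear differential equations over a differential field $L$ has a Picard-Vessiot extension, which is unique up to isomorphism. The Galois correspondence holds for it, and differential automorphisms of a Picard-Vessiot subextension extend to it. See \cite{vdPS} for single equations and \cite[Section 2.2]{BHHW21a} for families.

Let $N\leq\GL_n$ be a closed subgroup and let $A\in\n(L)$. The Picard-Vessiot extension $E/L$ of $\de(y)=Ay$ contains a fundamental matrix $U\in N(E)$ \cite[Prop.~1.31 and its proof]{vdPS}. The map $\sigma\mapsto U^{-1}\sigma(U)$ identifies $\Gal(E/L)$ with a closed subgroup
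$$\Gal_L(A)\leq N.$$
As $U$ is unique up to right multiplication by $N(k)$, this subgroup is well defined up to conjugacy in $N$.

\begin{lemma}\label{lemma:basic}
Up to conjugacy in $N$, we have $\Gal_L(g[A])=\Gal_L(A)$ for $g\in N(L)$, and $\Gal_{L'}(A)\leq\Gal_L(A)$ for every differential field $L'\supseteq L$.
\end{lemma}
\begin{proof}
For the first claim use the fundamental matrix $gU$. For the second, let $L'(U)/L'$ be a Picard-Vessiot extension with $U$ a point of $N$. Then $L(U)/L$ is a Picard-Vessiot extension, and the automorphisms of the former restrict to the latter.
\end{proof}

For a differential field $F$, let $\Ft$ be the Picard-Vessiot extension for all linear differential equations over $F$. Then $\Gamma=\Gal(\Ft/F)$ is the \emph{absolute differential Galois group}. The group $\Gamma(k)$ maps onto the $k$-points of every algebraic quotient of $\Gamma$, so morphisms defined on $\Gamma$ can be compared on $k$-points. We use the following standard facts.

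\begin{itemize}
\item[(F1)] The morphisms $\Gamma\to\GL_n$ are exactly the maps $\phi_Y\colon\gamma\mapsto Y^{-1}\gamma(Y)$, where $Y\in\GL_n(\Ft)$ and $\de(Y)Y^{-1}\in F^{n\times n}$. This is the tannakian correspondence \cite[Section 2.4]{vdPS}.
\item[(F2)] The field $\Ft$ contains an algebraic closure $\Fb$ of $F$ and a fundamental matrix for every equation over $\Fb$. Indeed, finite Galois extensions are Picard-Vessiot. If $V$ is a differential module over a finite extension $F'$ of $F$, then $\Ft\otimes_FV$ is spanned by horizontal vectors, and hence so is its quotient $\Ft\otimes_{F'}V$.
\item[(F3)] If $\phi_Y$ takes values in a closed subgroup $H$, then $Y=Py$ with $P\in\GL_n(\Fb)$ and $y\in H(\Ft)$. By the torsor theorem \cite[Theorem 1.28]{vdPS}, one can take for $P$ any $\Fb$-point of $\operatorname{Spec}F[Y,\det(Y)^{-1}]\subseteq\GL_{n,F}$.
\end{itemize}

\subsection{Embedding problems and freeness}

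A map from a set $X$ to $G(k)$, with $G$ proalgebraic, \emph{converges to $1$} if in every algebraic quotient of $G$ almost all elements of $X$ map to $1$. The \emph{free proalgebraic group} on $X$ is the universal target of such a map \cite{Wib20}. Free profinite groups are defined in the same way.

\begin{defi}
A \emph{differential embedding problem} over $F$ is a pair of quotient maps $\pi\colon G\twoheadrightarrow H$ and $\beta\colon\Gamma\twoheadrightarrow H$ of proalgebraic groups. Its \emph{kernel} is $\ker(\pi)$. A \emph{weak solution} is a morphism $\phi\colon\Gamma\to G$ with $\pi\phi=\beta$. It is a \emph{solution} if it is a quotient map. The problem is \emph{admissible} if $\ker(\pi)$ is algebraic and $\Ft^{\ker(\beta)}$ is the Picard-Vessiot extension of a family of fewer than $|F|$ equations.
\end{defi}

The following criterion holds for every differential field with constants $k$. It is a translation of Wibmer's group theoretic characterization of free proalgebraic groups \cite[Theorem 3.42]{Wib20}.

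\begin{theo}[{\cite[Theorem 3.7]{BHHW21a}}]\label{theo:criterion}
The group $\Gamma$ is free on a set of cardinality $|F|$ if and only if every admissible differential embedding problem over $F$ has a solution.
\end{theo}

The other two results come from ordinary Galois theory. In both, $F$ is a function field of one variable over $k$. By Tsen's theorem such a field has dimension at most one, which is the hypothesis in \cite{Serre}.

\begin{theo}[{Springer; \cite[III.2.4, Cor.~2 to Theorem 3]{Serre}}]\label{theo:Springer}
For a surjective morphism $G\to H$ of algebraic groups, the map $H^1(F,G)\to H^1(F,H)$ is surjective.
\end{theo}

\begin{theo}[{\cite{Dou}; see also \cite{Harb,Pop}}]\label{theo:Douady}
The group $\Gal(\Fb/F)$ is a free profinite group on a set of cardinality $|k|$.
\end{theo}

\section{Local conditions for a connected Galois group}\label{sec:local}

In this section we prove Theorem B. We first find subgroups that generate a given connected group no matter how they are conjugated. We then show that each of them is the Galois group of an open set of equations over $k((t))$. The standing assumptions of Section \ref{sec:local} are:
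\begin{itemize}
\item $N$ is a connected closed subgroup of $\GL_n$;
\item $K=k((t))$, with the derivation $\de=t\frac{d}{dt}$ and the $t$-adic valuation $v$.
\end{itemize}
The valuation of a matrix is the least valuation of its entries.

\subsection{Generation up to conjugacy}

Choose a Levi decomposition $N=R\rtimes N_0$, where $R$ is the unipotent radical and $N_0$ is connected reductive. Fix a maximal torus $T$ and a Borel subgroup $B\supseteq T$ of $N_0$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $s_1,\dots,s_\ell$ the simple reflections.

The Coxeter element $s_1\cdots s_\ell$ fixes no nonzero vector $x$ in the span of the roots. Indeed, if it fixes $x$, then $s_1x-x=s_2\cdots s_\ell x-x$ is both a multiple of $\alpha_1$ and a combination of $\alpha_2,\dots,\alpha_\ell$, so it vanishes. By induction all $s_i$ fix $x$, and so $x=0$.

Let $w$ represent the Coxeter element in the derived group $N_0'$ of $N_0$. A power of $w$ lies in the maximal torus $T\cap N_0'$ of $N_0'$. It is fixed by the Coxeter element, which has only finitely many fixed points on this torus. Hence $w$ has finite order.

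Let $e_1$ be a sum of nonzero root vectors, one for each simple root, and let $e_2,\dots,e_r$ be a basis of the Lie algebra of $R$. All $e_i$ are nilpotent. Set
$$D_0=T\langle w\rangle\qquad\text{and}\qquad D_i=\exp(ke_i)\quad(1\leq i\leq r).$$
If $N_0$ is a torus, then $w=1$ and $e_1=0$.

\begin{lemma}\label{lemma:generation}
If a closed subgroup $M$ of $N$ contains an $N$-conjugate of each of $D_0,\dots,D_r$, then $M=N$.
\end{lemma}
\begin{proof}
Assume first that $N=N_0$. We begin with an observation.
\begin{itemize}
\item[$(*)$] A closed subgroup $S$ of $N$ that contains $D_1$ and a maximal torus of $B$ contains $B$.
\end{itemize}
After conjugating $S$ by a suitable $b\in B$, we have $T\subseteq S$ and $be_1b^{-1}\in\mathfrak s$. The element $be_1b^{-1}$ has a nonzero component in every simple root space. As $\mathfrak s$ is $T$-stable, it contains these root spaces. Together with $\mathfrak t$ they generate $\mathfrak b$, which proves $(*)$.

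Conjugate $M$ so that $D_1\subseteq M$. Let $B_M\supseteq D_1$ be a Borel subgroup of $M^\circ$ and let $B'\supseteq B_M$ be a Borel subgroup of $N$. Any two Borel subgroups of $N$ share a maximal torus, so $B'=B$ by $(*)$. Since $M$ contains a conjugate of $T$, the maximal tori of $B_M$ are maximal tori of $B$. Applying $(*)$ again, we get $B\subseteq M$. Thus $M$ is parabolic.

Now conjugate $M$ afresh so that $D_0\subseteq M$. Being parabolic, $M$ contains a Borel subgroup $B''$ of $N$ with $T\subseteq B''$. The weights of $T$ on $\n/\mathfrak m$ are negative roots with respect to $B''$. They are permuted by $w\in M$, so their sum is fixed by the Coxeter element and is therefore zero. A nonempty sum of negative roots is nonzero. Hence $\mathfrak m=\n$ and $M=N$.

In general, the reductive case shows that $M$ maps onto $N/R$. The group $N$ acts on the vector group $R/[R,R]$ through $N/R$. The image of $M\cap R$ in $R/[R,R]$ is stable under $M$, hence under $N$. It therefore contains the images of $D_2,\dots,D_r$, and these generate $R/[R,R]$. A subgroup of a nilpotent group that maps onto the abelianization is the whole group. So $R\subseteq M$ and $M=N$.
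\end{proof}

\subsection{Equations over the Laurent series field}

The next lemma is a variant of the solution of the formal inverse problem; compare \cite[Section 11.2]{vdPS} and \cite[Section 3]{CMS}.

\begin{lemma}\label{lemma:realize}
For $i=0,\dots,r$ there is an $A_i\in\n(K)$ with $\Gal_K(A_i)=D_i$.
\end{lemma}
\begin{proof}
For $i\geq1$ take $A_i=e_i$. A fundamental matrix is $\exp(e_i\log t)$, and the Galois group of $K(\log t)/K$ consists of all translations of $\log t$ by elements of $k$.

For $i=0$, let $m$ be the order of $w$ and let $\zeta$ be a primitive $m$-th root of unity. The semisimple element $w$ lies in a torus of the connected group $N$, so $w=\lambda(\zeta)$ for some morphism $\lambda\colon\mathbb G_m\to N$. Let $K'=k((s))$ with $s^m=t$, and let $\sigma$ be the generator of $\Gal(K'/K)$ with $\sigma(s)=\zeta s$. By diagonalizing the action of $w$ on $\mathfrak t$, we find a basis $X_1,\dots,X_d$ of $\mathfrak t$ and distinct positive integers $m_1,\dots,m_d$ with $w^{-1}X_jw=\zeta^{-m_j}X_j$. Set
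$$Q=\sum_{j=1}^d s^{-m_j}X_j\in\mathfrak t(K')\qquad\text{and}\qquad A_0=\lambda(s)[Q]\in\n(K').$$
Then $\sigma(Q)=w^{-1}Qw$ and $\sigma(\lambda(s))=\lambda(s)w$. So $\sigma(A_0)=A_0$, that is, $A_0\in\n(K)$.

Let $E=K'(Z)$ be a Picard-Vessiot extension of $K'$ with $Z\in T(E)$ and $\de(Z)=QZ$. Suppose that a character $\chi$ of $T$ is trivial on $\Gal_{K'}(Q)$. Then $f=\chi(Z)$ lies in $K'^\times$, and
$$\sum_j s^{-m_j}\,d\chi(X_j)=\de(f)/f\in k[[s]].$$
This forces $d\chi=0$ and $\chi=1$. Therefore $\Gal_{K'}(Q)=T$.

The matrix $U=\lambda(s)Z\in N(E)$ is a fundamental matrix for $A_0$, and $E=K(s,U)$ is Picard-Vessiot over $K$. Extend $\sigma$ to $E$. Both $\sigma(Z)$ and $w^{-1}Zw$ lie in $T(E)$ and solve $\de(y)=\sigma(Q)y$. So $\sigma(Z)=w^{-1}Zw\tau$ for some $\tau\in T$, and $\sigma(U)=Uw\tau$. As $\Gal(E/K)$ is generated by $\Gal(E/K')$ and $\sigma$, the group $\Gal_K(A_0)$ is generated by $T$ and $w\tau$.
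\end{proof}

\begin{ex}
Let $N=\SL_2$, let $\mathfrak t$ be spanned by $X_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let $w=\operatorname{diag}(\zeta,\zeta^{-1})$ with $\zeta^2=-1$. With $\lambda(s)=\operatorname{diag}(s,s^{-1})$ and $m_1=2$ the construction gives
$$A_0=\begin{pmatrix}1/4&1\\ t^{-1}&-1/4\end{pmatrix}.$$
Its Galois group is the normalizer of $T$. Lemma \ref{lemma:generation} says that this normalizer and any nontrivial unipotent subgroup generate $\SL_2$.
\end{ex}

We also need that an equation over $K$ is determined up to gauge equivalence by finitely many of its terms. Results of this kind are classical \cite{BV}. Here is a short proof.

\begin{lemma}\label{lemma:open}
The orbits of the gauge action of $N(K)$ on $\n(K)$ are open.
\end{lemma}
\begin{proof}
Fix $A\in\n(K)$ and consider the differential module $\n(K)$ with the operator $\nabla(X)=\de(X)-[A,X]$. We claim that there is a $c\geq0$ such that every $\Delta\in\n(K)$ with $v(\Delta)>c$ can be written as
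\begin{equation}\label{eq:linear}
\Delta=\nabla(X)\quad\text{with } X\in\n(K)\text{ and } v(X)\geq v(\Delta)-c.
\end{equation}
Passing to coordinates in a $K$-basis of $\n(K)$ changes valuations by a bounded amount. By the cyclic vector lemma we can choose the basis so that $\nabla(X)=\Delta$ reads
$$\de(x_j)-x_{j+1}=\Delta_j\quad(j<d),\qquad \de(x_d)+a_1x_1+\dots+a_dx_d=\Delta_d,$$
with $d=\dim N$ and $a_j\in K$. The first $d-1$ equations express $x_2,\dots,x_d$ through $x_1$, the $\Delta_j$ and their derivatives. The last one then becomes $\mathcal L(x_1)=f$. Here $\mathcal L$ is a fixed monic operator and $f$ is a fixed $K$-linear combination of the $\Delta_j$ and their derivatives. Write $\mathcal L=\sum_{j\geq j_0}t^jp_j(\de)$ with polynomials $p_j$ over $k$ and $p_{j_0}\neq0$. Then
$$\mathcal L(t^m)=p_{j_0}(m)\,t^{m+j_0}+\text{higher terms}.$$
So $\mathcal L$ maps $t^mk[[t]]$ onto $t^{m+j_0}k[[t]]$ once $m$ exceeds all integer roots of $p_{j_0}$. Since $\de$ does not lower valuations, the claim follows.

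Let $a=\max(0,-v(A))$ and let $0\neq\Delta\in\n(K)$ satisfy $v(\Delta)>2c+a$. Choose $X$ as in (\ref{eq:linear}). Then $v(X)>0$, so $g=\exp(-X)$ is defined and lies in $N(k[[t]])$. Expanding the exponential gives
$$g[A+\Delta]=A+\Delta-\nabla(X)+\Delta'=A+\Delta',$$
where each term of $\Delta'$ has at least two factors from $X,\de(X),\Delta$ and at most one factor $A$. Hence
$$v(\Delta')\geq2(v(\Delta)-c)-a>v(\Delta).$$
Repeating this step, we obtain $g_1,g_2,\ldots\in N(k[[t]])$ tending to $1$ such that $(g_j\cdots g_1)[A+\Delta]$ tends to $A$. The products $g_j\cdots g_1$ converge in $N(k[[t]])$, and their limit carries $A+\Delta$ to $A$.
\end{proof}

\subsection{The local criterion}

Combining the three lemmas yields Theorem B. Expansions were defined in the introduction.

\begin{theo}\label{theo:local}
There are nonempty open subsets $\cO_0,\dots,\cO_r$ of $\n(K)$ such that, for every differential field $L$ and every $C\in\n(L)$ with an expansion in each $\cO_i$, we have $\Gal_L(C)=N$.
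\end{theo}
\begin{proof}
Let $\cO_i$ be the gauge orbit of the matrix $A_i$ from Lemma \ref{lemma:realize}. It is open by Lemma~\ref{lemma:open}. Suppose that the expansion $h^{-1}\iota(C)$ lies in $\cO_i$. By Lemma \ref{lemma:basic} its Galois group over $K$ is conjugate to $D_i$. Multiplying both the derivation and the matrix by $h$ does not change this group, and it makes $\iota$ a differential embedding. So $\Gal_L(C)$ contains a conjugate of $D_i$, again by Lemma~\ref{lemma:basic}. This holds for all $i$, and Lemma \ref{lemma:generation} gives $\Gal_L(C)=N$.
\end{proof}

\section{Solving differential embedding problems}\label{sec:EP}

We first construct weak solutions and then modify them into solutions, treating finite and connected kernels in turn. The standing assumptions of Section \ref{sec:EP} are:
\begin{itemize}
\item $F$ is a function field of one variable over $k$, with a $k$-derivation $\de\neq0$;
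\item $\Gamma=\Gal(\Ft/F)$ and $\Pi=\Gal(\Fb/F)=\Gamma/\Gamma^\circ$.
\end{itemize}
We have $|F|=|k|$. The constants of $F$ are $k$, because $F$ is algebraic over $k(x)$ for every $x\in F\smallsetminus k$.

\subsection{Weak solutions}

For closed normal subgroups $N,N'$ of a proalgebraic group $G$, there is a canonical isomorphism
\begin{equation}\label{eq:fibre}
G/(N'\cap N)\simeq G/N'\times_{G/N'N}G/N.
\end{equation}
Suppose that $\pi\colon G\twoheadrightarrow H$ has algebraic kernel $N$. As $G$ is the limit of its algebraic quotients, some representation $\rho\colon G\to\GL_n$ is faithful on $N$. Taking $N'=\ker(\rho)$, we obtain
\begin{equation}\label{eq:rho}
G\simeq\rho(G)\times_{\rho(G)/\rho(N)}H.
\end{equation}

To find a weak solution we lift first the torsor and then the connection on it. Lifting of torsors also underlies the reduction to split problems in \cite[Section 3]{BHHW18}.

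\begin{prop}\label{prop:weak}
Let $\pi\colon G\twoheadrightarrow H$ be a quotient map of proalgebraic groups with algebraic kernel. Every morphism $\beta\colon\Gamma\to H$ lifts to a morphism $\Gamma\to G$.
\end{prop}
\begin{proof}
By (\ref{eq:rho}) we may assume that $G\leq\GL_n$ and $H\leq\GL_m$ are algebraic. Using (F1) and (F3), write $\beta=\phi_Y$ and $Y=Py$ with $P\in\GL_m(\Fb)$ and $y\in H(\Ft)$. The cocycle $c_\sigma=P^{-1}\sigma(P)$ on $\Pi$, pulled back to $\Gamma$, satisfies
\begin{equation}\label{eq:cocycle}
c_\gamma\,\gamma(y)=y\,\beta(\gamma)\qquad(\gamma\in\Gamma).
\end{equation}
In particular it takes values in $H(\Fb)$. By Theorem \ref{theo:Springer}, after replacing $(P,y)$ with $(Pq,q^{-1}y)$ for some $q\in H(\Fb)$, we have $c=\pi(\tilde c)$ for a continuous cocycle $\tilde c\colon\Pi\to G(\Fb)$.

The matrix $a=\de(y)y^{-1}=P^{-1}[\de(Y)Y^{-1}]$ lies in $\mathfrak h(\Fb)$, and (\ref{eq:cocycle}) gives $c_\sigma[\sigma(a)]=a$ for $\sigma\in\Pi$. The rule
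$$\sigma*b=\tilde c_\sigma[\sigma(b)]$$
defines an action of $\Pi$ on $\mathfrak g(\Fb)$ by $F$-affine maps, with finite orbits. It preserves the nonempty affine subspace $d\pi^{-1}(a)$. The average of an orbit in this subspace is a fixed point $b$ with $d\pi(b)=a$.

By (F2) there is a $z\in G(\Ft)$ with $\de(z)=bz$. Then $\pi(z)$ and $y$ solve the same equation. Multiplying $z$ on the right by an element of $G(k)$, we may assume that $\pi(z)=y$. By Hilbert's Theorem 90, $\tilde c_\sigma=\tilde P^{-1}\sigma(\tilde P)$ for some $\tilde P\in\GL_n(\Fb)$. Put $Z=\tilde Pz$. The matrix $\de(Z)Z^{-1}=\tilde P[b]$ has entries in $F$, since $\sigma(\tilde P[b])=\tilde P[\sigma*b]=\tilde P[b]$. So
$$\phi_Z(\gamma)=z^{-1}\tilde c_\gamma\,\gamma(z)$$
defines a morphism $\Gamma\to G$, and $\pi\phi_Z=\beta$ by (\ref{eq:cocycle}).
\end{proof}

\subsection{Finite kernels}

For a finite kernel, surjectivity of a weak solution can be tested on the group of components. This reduces the problem to ordinary Galois theory.

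\begin{prop}\label{prop:finite}
An admissible differential embedding problem $(\pi,\beta)$ with finite kernel $N$ has a solution.
\end{prop}
\begin{proof}
Let $L=\Ft^{\ker(\beta)}$. The map $\beta$ induces a surjection
$$\bar\beta\colon\Pi\to G/G^\circ N=H/H^\circ=\Gal(L\cap\Fb/F).$$
A weak solution, which exists by Proposition \ref{prop:weak}, induces a lift $\psi_0\colon\Pi\to G/G^\circ$ of $\bar\beta$.

By Theorem \ref{theo:Douady}, $\Pi$ is free on a set $X$ of cardinality $|k|$. By admissibility, $L\cap\Fb$ is a union of fewer than $|k|$ finite Galois extensions of $F$. Each of them is fixed by almost all elements of $X$, so $\bar\beta$ kills infinitely many elements of $X$. Redefine $\psi_0$ on finitely many of these so that they map onto $G^\circ N/G^\circ$, and keep its values on the rest of $X$. The result is a surjective lift $\psi\colon\Pi\to G/G^\circ$ of $\bar\beta$.

By (\ref{eq:fibre}), the maps $\psi$ and $\beta$ define a morphism $\Gamma\to G/(G^\circ\cap N)$. Proposition \ref{prop:weak} lifts it to $\phi\colon\Gamma\to G$. Then $\pi\phi=\beta$ and $\phi(\Gamma)N=G=\phi(\Gamma)G^\circ$. In any algebraic quotient of $G$, the image of $\Gamma$ is thus a closed subgroup of finite index that meets every component, so it is the whole group. Hence $\phi$ is a quotient map.
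\end{proof}

\subsection{Connected kernels}

Let $p$ be a place of $F/k$ and let $t\in F$ be a uniformizer at $p$. The derivation $\de=\de(t)\frac{d}{dt}$ extends to the completion $F_p=k((t))$, where it has constants $k$.

\begin{lemma}\label{lemma:places}
If $L/F$ is the Picard-Vessiot extension of a family of fewer than $|k|$ equations, then there is a differential $F$-embedding $L\to F_p$ for infinitely many places $p$.
\end{lemma}
\begin{proof}
Fix $x\in F\smallsetminus k$. An equation $\de(y)=Ay$ over $F$ has a power series fundamental matrix at every place other than the finitely many poles of $A\,dx/\de(x)$. As $F$ has $|k|$ places, there are infinitely many $p$ such that all equations of the family have fundamental matrices over $F_p$. For such a $p$, these matrices generate a Picard-Vessiot extension of $F$ inside $F_p$. By uniqueness it is isomorphic to $L$.
\end{proof}

\begin{prop}\label{prop:connected}
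An admissible differential embedding problem $(\pi,\beta)$ with connected kernel $N$ has a solution.
\end{prop}
\begin{proof}
Choose $\rho\colon G\to\GL_n$ as in (\ref{eq:rho}) and identify $N$ with $\rho(N)$. Let $\phi_0$ be a weak solution (Proposition \ref{prop:weak}). By (F1) we have $\rho\phi_0=\phi_Y$, where $A=\de(Y)Y^{-1}\in F^{n\times n}$. Put
$$L=\Ft^{\ker(\beta)}(Y).$$
This is the Picard-Vessiot extension of a family of fewer than $|k|$ equations over $F$. Let $\cO_0,\dots,\cO_r$ be the open sets of Theorem \ref{theo:local}. Lemma \ref{lemma:places} gives distinct places $p_0,\dots,p_r$ and differential $F$-embeddings $\iota_i\colon L\to F_{p_i}$.

We have $\gamma(Y)\in Y\rho(G)$ for $\gamma\in\Gamma$, and $\rho(G)$ normalizes $N$. So the $L$-subspace $Y\n(L)Y^{-1}$ of $L^{n\times n}$ is stable under $\Gamma$. Its reduced echelon basis is unique, hence fixed by $\Gamma$, hence contained in $F^{n\times n}$. In other words, $\n(L)$ has an $L$-basis $C_1,\dots,C_d$ with $YC_jY^{-1}\in F^{n\times n}$.

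For each $i$, the matrices $\iota_i(C_1),\dots,\iota_i(C_d)$ form an $F_{p_i}$-basis of $\n(F_{p_i})$. By weak approximation, $F$ is dense in $\prod_iF_{p_i}$, and so $FC_1+\dots+FC_d$ has dense image in $\prod_i\n(F_{p_i})$. We can therefore choose $C\in FC_1+\dots+FC_d$ whose expansion under $\iota_i$ lies in $\cO_i$ for every $i$. By construction and by Theorem \ref{theo:local},
$$YCY^{-1}\in F^{n\times n}\qquad\text{and}\qquad\Gal_L(C)=N.$$

The matrix $Y[C]=A+YCY^{-1}$ has entries in $F$. So $\Ft$ contains a fundamental matrix for $Y[C]$, and hence one for $C$. Choose the latter as $U\in N(\Ft)$ and put $Z=YU$. Then $\de(Z)Z^{-1}=Y[C]$, and the morphism $\phi_Z\colon\Gamma\to\GL_n$ is given by
$$\phi_Z(\gamma)=U^{-1}\cdot\rho\phi_0(\gamma)\cdot\gamma(U).$$
This is a constant matrix in $\rho\phi_0(\gamma)N(\Ft)$, so it lies in $\rho\phi_0(\gamma)N(k)$. By (\ref{eq:rho}), the pair $\phi=(\phi_Z,\beta)$ is thus a morphism $\Gamma\to G$ with $\pi\phi=\beta$.

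For $\gamma\in\Gal(\Ft/L)$ we have $\phi(\gamma)=(U^{-1}\gamma(U),1)$. These elements fill out $N$, because $\Gal_L(C)=N$ and the automorphisms of $L(U)/L$ extend to $\Ft$. So $\phi(\Gamma)$ contains $N$ and maps onto $H$. Therefore $\phi(\Gamma)=G$.
\end{proof}

\subsection{Proof of Matzat's conjecture}

It remains to put the two cases together.

\begin{theo}\label{theo:EP}
Every admissible differential embedding problem over $F$ has a solution.
\end{theo}
\begin{proof}
Let $(\pi\colon G\twoheadrightarrow H,\ \beta)$ be admissible with kernel $N$. By Proposition \ref{prop:finite}, the problem $(G/N^\circ\twoheadrightarrow H,\ \beta)$ has a solution $\beta'$. Let $\rho$ be a representation of $G/N^\circ$ that is faithful on $N/N^\circ$, and write $\rho\beta'=\phi_Y$. Then $\ker(\beta')=\ker(\beta)\cap\ker(\phi_Y)$, so $\Ft^{\ker(\beta')}=\Ft^{\ker(\beta)}(Y)$. Hence $(G\twoheadrightarrow G/N^\circ,\ \beta')$ is admissible. It has a solution by Proposition \ref{prop:connected}, and this also solves $(\pi,\beta)$.
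\end{proof}

\begin{theo}
Let $k$ be any algebraically closed field of characteristic zero, $F/k$ any function field of one variable and $\de$ any nonzero $k$-derivation of $F$. The absolute differential Galois group of $(F,\de)$ is a free proalgebraic group on a set of cardinality $|F|$.
\end{theo}
\begin{proof}
Theorem \ref{theo:EP} verifies the condition of Theorem \ref{theo:criterion}.
\end{proof}

\end{document}
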